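\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\Var{{\rm Var}}
\def\cov{{\rm Cov}}
\def\sgn{{\rm sgn}}

\begin{document}

\title{An Optimal Concentration Inequality for Convex Sets\\ and Kolmogorov's Uniform Limit Theorem in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a sum of independent random vectors in $\R^k$, with identity covariance matrix and with summands of length at most $b$. We prove by Stein's method that $W$ lies within distance $\epsilon$ of the boundary of a convex set with probability at most $C(k^{1/4}\epsilon+b\sqrt{\log 2k})$. The bound is optimal for all $k$, $\epsilon$ and $b$, and it has a version without moment assumptions. We use it to show that a sum of $n$ i.i.d.\ random vectors with an arbitrary distribution is within $C\{(k/n)^{1/4}+(k\log^2n/n)^{1/3}\}$ of a shifted compound Poisson law, uniformly over convex sets. Hence Kolmogorov's uniform limit theorem holds on convex sets whenever $k=o(n/\log^2n)$. We also show that it fails when $k\ge100n/\log n$.
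\end{abstract}

\section{Introduction}

In Stein's method, a concentration inequality bounds the probability that a random vector falls near the boundary of a test set. Let $W=\sum_{i=1}^nX_i$ be a sum of independent centered random vectors in $\R^k$ with identity covariance matrix, and let $\gamma=\sum_i\E|X_i|^3$. Chen and Fang \cite{CF} inserted a monotone vector field into a Stein identity and obtained, for convex $A$,
\begin{equation}\label{cf}
\P(W-X_i\in A^{4\gamma+\epsilon}\setminus A^{4\gamma})\le4.1k^{1/2}\epsilon+39k^{1/2}\gamma,
\end{equation}
where $A^\epsilon$ is the $\epsilon$-neighborhood of $A$. Shao and Zhang \cite{SZ} gave a randomized version. For a Gaussian vector the correct coefficient of $\epsilon$ has order $k^{1/4}$, by Ball \cite{Ba} and Nazarov \cite{Na}. Whether the approach of \cite{CF} can reach this order was left open there.

A concentration inequality can also be deduced from Ball's theorem and a Berry--Esseen bound. Ling \cite{Li} recently removed the factor $k^{1/4}$ from the bound of Bentkus \cite{Be}, so this route now gives $C(k^{1/4}\epsilon+\gamma)$. Since $\gamma\ge k^{3/2}/\sqrt n$, it requires $k=o(n^{1/3})$. Bounds using higher moments allow larger dimensions; see \cite{FK,CYZ}. However, normal approximation on convex sets fails in general once $k/n^{2/3}\to\infty$ (Remark \ref{rclt}), so no argument of this kind can go further.

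Our first result is the optimal form of \eqref{cf}. If $|X_i|\le b$ for all $i$, then for every convex $A$ and $\epsilon\ge0$,
\begin{equation}\label{i1}
\P\big(d(W,\partial A)\le\epsilon\big)\le C\big(k^{1/4}\epsilon+b\sqrt{\log2k}\big).
\end{equation}
Here and below $C$ is an absolute constant. The right-hand side, truncated at $1$, is attained up to a constant for all $k$, $\epsilon$ and $b$. When $b$ is of order $\sqrt{k/n}$, the second term is of order $\sqrt{k\log(2k)/n}$, against $k^2/\sqrt n$ in \eqref{cf}. Theorem \ref{tconc} gives the inequality without any boundedness or moment assumption.

Inequality \eqref{i1} stays informative after the central limit theorem has broken down, and this leads to our main result. Kolmogorov \cite{Ko} proved that a sum of $n$ i.i.d.\ real random variables is close to an infinitely divisible law, uniformly over all distributions of the summands. Le Cam \cite{LC} obtained the rate $n^{-1/3}$ with a Poisson number of suitably centered summands, and Arak found the optimal rate $n^{-2/3}$; see \cite{AZ}. Presman \cite{Pr} treated multivariate distribution functions, with a constant depending on $k$. G\"otze and Zaitsev \cite{GZ} proved related bounds on polyhedra, with constants depending on the number of faces, and asked about arbitrary convex sets.

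We prove that for i.i.d.\ $X_i$ with \emph{any} distribution on $\R^k$ there is an infinitely divisible $Y$ such that
\begin{equation}\label{i2}
\sup_{A\ \rm convex}|\P(W\in A)-\P(Y\in A)|\le C\Big\{\Big(\frac kn\Big)^{1/4}+\Big(\frac{k\log^2n}{n}\Big)^{1/3}\Big\}.
\end{equation}
Conversely, if $k\ge100n/\log n$ and $n$ is large, there is a distribution for which every infinitely divisible $Y$ has error at least $1/100$. The critical dimension for Kolmogorov's theorem on convex sets therefore lies between the orders $n/\log^2n$ and $n/\log n$. We do not close this last logarithmic gap. The point of \eqref{i2} is the range of $k$; for $k=1$ the exponent $1/4$ is not optimal.

To prove \eqref{i1} we split the summands according to the size of their component normal to $\partial A$. Small components are handled by a second order Stein identity. For large components we apply a nonlinear function to a monotone field of the type used in \cite{CF}. This step is related to the arguments for polytopes in \cite{Ka,OST}, and it needs a signed version of Rudelson's inequality \cite{Ru}. The proof of \eqref{i2} uses the decomposition of Kolmogorov and Le Cam into a central part and a tail. We choose the decomposition with the help of M-estimators of scatter \cite{Ma} and outlier removal \cite{DV}.

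Section 2 contains the concentration inequalities. We prove \eqref{i2} in Section 3 and the converse in Section 4. Three technical lemmas are proved in Section 5.

We write $|\cdot|$ for the Euclidean norm or the cardinality of a set, $\|\cdot\|$ for the operator norm, $I_k$ for the identity matrix and $\preceq$ for the positive semidefinite order. The letters $c,C$ denote positive absolute constants that may change from line to line, and $L=\log2k$. We put $\widetilde X=X-X'$, where $X'$ is an independent copy of $X$. With $\mathcal A$ the class of convex Borel sets, let
\[
Q(W,\epsilon)=\sup_{A\in\mathcal A}\P\big(d(W,\partial A)\le\epsilon\big),\qquad
\rho(W,Y)=\sup_{A\in\mathcal A}|\P(W\in A)-\P(Y\in A)|.
\]
Adding an independent random vector increases neither quantity. The distance $\rho$ is affine invariant, and $Q(W,\epsilon)\le Q(TW,\|T\|\epsilon)$ for invertible $T$.

\section{Concentration inequalities}

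Let $A\ne\emptyset,\R^k$ be convex. Its signed distance function is
\[
\phi(x)=\sup_{|v|=1}\big\{v\cdot x-\sup_{a\in A}v\cdot a\big\}.
\]
It is convex and $1$-Lipschitz, $\phi\le0$ on $A$, $\phi\ge0$ off $A$, and $|\phi(x)|=d(x,\partial A)$. The supremum is attained at a unit vector $v(x)$, which we choose measurably. Then
\begin{equation}\label{sub}
\phi(x+z)\ge\phi(x)+v(x)\cdot z\qquad\text{for all }x,z\in\R^k.
\end{equation}
For $s\in\R$ and $h,\ell>0$, let $\Phi=\Phi_{s,h,\ell}$ vanish on $(-\infty,s]$ and have a Lipschitz derivative with
\[
\Phi''=h^{-1}\1_{(s,s+h)}-\ell^{-1}\1_{(s+h,s+h+\ell)}\quad\text{a.e.}
\]
Then $0\le\Phi'\le1$ and $0\le\Phi\le(h+\ell)/2$. We shall use $g=\Phi\circ\phi$ as a test function.

We also need the matrix Chernoff inequalities \cite[Chapter 5]{Tr}. Let $\Sigma=\sum_i\xi_i\xi_i^t$, with independent $\xi_i\in\R^k$ such that $|\xi_i|\le b$. If $\lambda I_k\preceq\E\Sigma\preceq\lambda'I_k$, then
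\begin{equation}\label{cher}
\P(\Sigma\not\succeq\tfrac\lambda2I_k)\le ke^{-\lambda/(8b^2)},\qquad
\P(\Sigma\not\preceq2\lambda'I_k)\le ke^{-\lambda'/(3b^2)}.
\end{equation}

\subsection{Multivariate normal distribution}

We first show how the exponent $1/4$ comes out of a Stein identity. The result is Ball's; better constants are in \cite{Na,Ra}.

\begin{prop}\label{pg}
If $Z$ is standard Gaussian in $\R^k$, then $\P(s\le\phi(Z)\le s+\epsilon)\le(2k)^{1/4}\epsilon$ for all $s\in\R$ and $\epsilon>0$.
\end{prop}

\begin{proof}
Let $Z'$ be an independent copy of $Z$, and let $\zeta$ be an independent standard normal variable. By \eqref{sub},
\[
\E g(Z+\sqrt tZ')\ge\E\Phi(\phi(Z)+\sqrt t\zeta),
\]
with equality at $t=0$. The level sets of $\phi$ are null, because $|\nabla\phi|=1$ a.e. Differentiating at $t=0$ gives $\E(|Z|^2-k)g(Z)\ge\E\Phi''(\phi(Z))$. Now $|Z|^2$ has mean $k$ and variance $2k$, and $g(Z)$ has standard deviation at most $(h+\ell)/4$. Hence
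\begin{equation}\label{gs}
\frac{\P(s\le\phi(Z)\le s+h)}h\le\frac{\P(s+h\le\phi(Z)\le s+h+\ell)}\ell+\frac{\sqrt{2k}}4(h+\ell).
\end{equation}
For $\ell=2(2k)^{-1/4}$ the right-hand side is at most $(2k)^{1/4}+\sqrt{2k}\,h/4$. Cut $[s,s+\epsilon]$ into intervals of length $h$ and let $h\to0$.
\end{proof}

\subsection{Sums with random signs}

In this subsection $r=(r_1,\dots,r_n)$ is uniform on $\{-1,1\}^n$, and $a_1,\dots,a_n\in\R^k$ are fixed vectors with
\begin{equation}\label{iso}
\sum_ia_ia_i^t=I_k,\qquad|a_i|\le b.
\end{equation}
In particular $\sum_i|a_i|^2=k$. If $W$ is a function of $r$, then $W^i$ denotes its value after $r_i$ is reversed. Given $A$ and $\epsilon>0$, put
\[
B=\{|\phi(W)|\le\epsilon\},\qquad y_i=a_i\cdot v(W).
\]
Since $\sum_iy_i^2=1$,
\begin{equation}\label{split}
\P(B)=\E\1_B\sum_i\min(y_i^2,\epsilon^2)+\E\1_B\sum_i(y_i^2-\epsilon^2)_+.
\end{equation}
The next two propositions bound the two terms.

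\begin{prop}\label{psmall}
Let $W=\sum_ir_ia_i$ and suppose that $8b^2L\le1$. Then
\[
\E\1_B\sum_i\min(y_i^2,\epsilon^2)\le Ck^{1/4}\epsilon.
\]
\end{prop}

\begin{proof}
Put $\ell=k^{-1/4}$. We may assume $\epsilon\le\ell$. Take $\Phi=\Phi_{-2\epsilon,4\epsilon,\ell}$ and $g=\Phi\circ\phi$, and define the weights
\[
w_i=1-r_i\,a_i\cdot W.
\]
Reversing $r_i$ increases $w_i$ by $2r_ia_i\cdot W-2|a_i|^2$ and preserves the law of $r$. Summing over $i$ gives the Stein identity
\begin{equation}\label{stein}
\E\sum_iw_i\big(g(W^i)-g(W)\big)=2\,\E(|W|^2-k)g(W).
\end{equation}
We have $\E|W|^2=k$ and $\Var|W|^2=2\sum_{i\ne j}(a_i\cdot a_j)^2\le2k$. So the right-hand side of \eqref{stein} is at most $C\sqrt k\,\ell=Ck^{1/4}$.

The weights cancel the first order terms, since $\sum_iw_ir_ia_i=W-\sum_ia_ia_i^tW=0$. Therefore the sum on the left of \eqref{stein} equals $\sum_iw_iR_i$, where
\[
R_i=g(W^i)-g(W)+2\Phi'(\phi(W))\,r_iy_i,\qquad|R_i|\le4|a_i|.
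\]
Taylor's formula with integral remainder gives, for real $s$ and $z$,
\[
\Phi(s+z)-\Phi(s)-\Phi'(s)z\ge\1(|s|\le\epsilon)\frac{\min(z^2,\epsilon^2)}{8\epsilon}-\frac{z^2}{2\ell}.
\]
By \eqref{sub}, $g(W^i)\ge\Phi(\phi(W)-2r_iy_i)$. Hence
\[
R_i\ge\1_B\frac{\min(y_i^2,\epsilon^2)}{8\epsilon}-\frac{2y_i^2}\ell.
\]
Let $\bar w_i$ be the point of $[1/2,3/2]$ nearest to $w_i$. Then
\begin{equation}\label{gain}
\sum_i\bar w_iR_i\ge\frac{\1_B}{16\epsilon}\sum_i\min(y_i^2,\epsilon^2)-3k^{1/4}.
\end{equation}
By Hoeffding's inequality and \eqref{iso},
\begin{equation}\label{hoef}
\P(|a_i\cdot W|>t)\le2e^{-t^2/(2|a_i|^2)}.
\end{equation}
Integrating over $t>1/2$ gives $\E|w_i-\bar w_i|\le4|a_i|^2e^{-1/(8b^2)}$. Thus
\[
\E\sum_i|w_i-\bar w_i||R_i|\le16bk\,e^{-1/(8b^2)}\le8b\le C.
\]
Together with \eqref{stein} and \eqref{gain}, this proves the proposition.
\end{proof}

For the second term of \eqref{split} we use the odd nondecreasing function $\psi(y)=\sgn(y)(y^2-\epsilon^2)_+$. The following lemma is proved in Section 5.

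\begin{lem}\label{lchain}
Under \eqref{iso}, the variable $M=\sup_{|v|\le1}\sum_ir_i\psi(a_i\cdot v)$ satisfies $\E M\le Cb\sqrt L$.
\end{lem}

We allow the steps of $W$ to be stretched, as this will be needed for unbounded summands.

\begin{prop}\label{plarge}
Let $W=\sum_ir_i\lambda_ia_i$ with fixed $\lambda_i\ge1$. Then
\[
\E\1_B\sum_i(y_i^2-\epsilon^2)_+\le Cb\sqrt L.
\]
\end{prop}

\begin{proof}
The vector $f(x)=v(x)\1(\phi(x)\ge-\epsilon)$ is a subgradient of $\phi_\epsilon=\max(\phi,-\epsilon)$ at $x$. Put $z_i=r_ia_i\cdot f(W)$ and $z_i'=r_ia_i\cdot f(W^i)$. The subgradient inequalities at $W^i$ and $W$ read
\[
2\lambda_iz_i'\le\phi_\epsilon(W)-\phi_\epsilon(W^i)\le2\lambda_iz_i.
\]
Thus $z_i'\le z_i$ always. On $B$ the middle term is at most $2\epsilon$, so $z_i'\le\epsilon$ and $\psi(z_i')\le0$. It follows that
\[
\psi(z_i)-\psi(z_i')\ge\1_B\,\psi(z_i)_+.
\]
Reversing $r_i$ turns $z_i$ into $-z_i'$, so $\E\psi(z_i')=-\E\psi(z_i)$. Also $|\sum_i\psi(z_i)|\le M$, because $\psi$ is odd and $|f|\le1$. Hence $\E\1_B\sum_i\psi(z_i)_+\le2\E M$. Using $|t|=2t_+-t$, we get $\E\1_B\sum_i|\psi(z_i)|\le5\E M$. On $B$ we have $|\psi(z_i)|=(y_i^2-\epsilon^2)_+$, and Lemma \ref{lchain} completes the proof.
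\end{proof}

\subsection{General concentration inequalities}

\begin{thm}\label{tconc}
Let $W=\sum_{i=1}^nX_i$ be a sum of independent random vectors in $\R^k$. Suppose that $b,\sigma>0$ satisfy
\[
\sum_i\E\widetilde X_i\widetilde X_i^t\,\1(|\widetilde X_i|\le b)\succeq\sigma^2I_k.
\]
Then for all $\epsilon\ge0$,
\begin{equation}\label{conc}
Q(W,\epsilon)\le\frac C\sigma\big(k^{1/4}\epsilon+b\sqrt{\log2k}\big).
\end{equation}
\end{thm}

\begin{proof}
We may assume $\epsilon>0$ and $b\sqrt L\le\sigma/4$. With independent signs $r_i$, the vector $W$ has the law of
\begin{equation}\label{symm}
\tfrac12\sum_i(X_i+X_i')+\tfrac12\sum_ir_i\widetilde X_i.
\end{equation}
Let $J=\{i:|\widetilde X_i|\le b\}$ and $\Sigma=\sum_{i\in J}\widetilde X_i\widetilde X_i^t$. By \eqref{cher}, $\Sigma\succeq\sigma^2I_k/2$ outside an event of probability at most
\[
ke^{-\sigma^2/(8b^2)}\le e^{-\sigma^2/(16b^2)}\le Cb/\sigma.
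\]
Condition on all $X_i,X_i'$ and on the signs $r_i$ with $i\notin J$, and suppose $\Sigma\succeq\sigma^2I_k/2$. The matrix $2\Sigma^{-1/2}$ has norm at most $2\sqrt2/\sigma$. It maps \eqref{symm} to a translate of $\sum_{i\in J}r_ia_i$, where the $a_i=\Sigma^{-1/2}\widetilde X_i$ satisfy \eqref{iso} with $\sqrt2b/\sigma$ in place of $b$. Now apply \eqref{split} and Propositions \ref{psmall} and \ref{plarge}.
\end{proof}

\begin{cor}\label{ccov}
Let the $X_i$ be independent and $\cov(W)=I_k$. If $|X_i|\le b$ for all $i$, then \eqref{i1} holds. Without boundedness, \eqref{i1} holds with $b$ replaced by
\[
\gamma_*=\sup_{|v|=1}\sum_i\E|\widetilde X_i|(v\cdot\widetilde X_i)^2.
\]
\end{cor}

\begin{proof}
We have $\sum_i\E\widetilde X_i\widetilde X_i^t=2I_k$. Truncation at $2b$ removes nothing in the first case. In the second, truncation at $\gamma_*$ removes at most $I_k$.
\end{proof}

For thin shells, the large summands can be used as well. Let $\tau(x)=x/\max(1,|x|)$.

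\begin{prop}\label{pthin}
Let $W=\sum_{i=1}^nX_i$ with independent $X_i$. If $\sum_i\E\tau(\widetilde X_i)\tau(\widetilde X_i)^t\succeq\sigma^2I_k$, then $Q(W,1/(4\sqrt n))\le C\sqrt L/\sigma$.
\end{prop}

\begin{proof}
We may assume $\sigma\ge4\sqrt L$, so that $\sigma\ge1$. Use \eqref{symm} and condition on all $X_i,X_i'$. As before, $\Sigma=\sum_i\tau(\widetilde X_i)\tau(\widetilde X_i)^t\succeq\sigma^2I_k/2$ outside an event of probability $C/\sigma$. Multiply \eqref{symm} by $2\Sigma^{-1/2}$, and apply Proposition \ref{plarge} with
\[
a_i=\Sigma^{-1/2}\tau(\widetilde X_i),\qquad\lambda_i=\max(1,|\widetilde X_i|),\qquad\epsilon=(2n)^{-1/2}.
\]
For this $\epsilon$ we have $\sum_i(y_i^2-\epsilon^2)_+\ge1/2$.
\end{proof}

The next result shows that \eqref{i1} and \eqref{conc} cannot be improved.

\begin{prop}\label{psharp}
For all $k\ge1$, $\epsilon\ge0$ and $b>0$ there is a sum $W=\sum_ir_ia_i$ satisfying \eqref{iso} with
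\[
Q(W,\epsilon)\ge c\min(1,k^{1/4}\epsilon+b\sqrt L).
\]
\end{prop}

\begin{proof}
It suffices to attain each term separately. Let $W$ have coordinates $(2\beta_j-l)/\sqrt l$, where the $\beta_j$ are independent Binomial$(l,1/2)$ variables and $l\ge b^{-2}$.

By \cite{Na}, there is a convex set with $\lim_{h\downarrow0}h^{-1}\P(0\le\phi(Z)\le h)\ge c_0k^{1/4}$, where $c_0>0$ is absolute. Letting $h\to0$ in \eqref{gs} gives $\P(0\le\phi(Z)\le\ell)\ge c_0k^{1/4}\ell/2$ for $\ell\le c_0k^{-1/4}$. The central limit theorem, as $l\to\infty$, yields the first term.

For the second term let $l=\lceil b^{-2}\rceil$, and let $t$ be the largest integer with $\P(\beta_1\ge t)\ge1/(8k)$. The standard lower bound for binomial tails gives $t-l/2\ge c\min(l,\sqrt{lL})$. Beyond $t$, successive binomial probabilities have ratio at most $(l-t)/(t+1)$. So
\[
k\P(\beta_1=t)\ge\frac{2t+1-l}{8(t+1)}\ge c\min(1,b\sqrt L).
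\]
Since $\P(\beta_1>t)<1/(8k)$, the event $\{\max_j\beta_j=t\}$ has probability at least $\frac78(1-e^{-k\P(\beta_1=t)})$. On this event $W$ lies on the boundary of a fixed orthant.
\end{proof}

\begin{rem}\label{rclt}
Let the $X_i$ be uniform on $\{\pm e_1,\dots,\pm e_k\}$, the signed standard basis vectors, with $k\le n$ and $k/n^{2/3}\to\infty$. Let $Y$ be centered Gaussian with the covariance of $W$. Both $|W|^2$ and $|Y|^2$ equal $n+O_P(n/\sqrt k)=n+o_P(k)$. Let $q$ be the convex function interpolating $x^2$ linearly between the integers. Then $\sum_jq(W_j)=|W|^2$, while $\sum_jq(Y_j)\ge|Y|^2+ck$ with high probability. Hence $\rho(W,Y)\to1$. Yet \eqref{i1}, applied to $\sqrt{k/n}\,W$, is informative whenever $k\log k=o(n)$.
\end{rem}

\section{Infinitely divisible approximation for sums of independent random vectors}

In this section we prove the following theorem.

\begin{thm}\label{tmain}
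Let $X_1,X_2,\dots$ be i.i.d.\ random vectors with an arbitrary distribution on $\R^k$. Let $n\ge2$, and let $N$ be an independent Poisson variable with mean $n$. There is $\mu\in\R^k$ such that
\[
W=\sum_{i=1}^nX_i\qquad\text{and}\qquad Y=n\mu+\sum_{i=1}^N(X_i-\mu)
\]
satisfy
\[
\rho(W,Y)\le C\Big\{\Big(\frac kn\Big)^{1/4}+\Big(\frac{k\log^2n}n\Big)^{1/3}\Big\}.
\]
\end{thm}

The vector $Y$ is shifted compound Poisson, hence infinitely divisible. The main step is to show that convex sets hardly notice a change of order $\sqrt n$ in the number of bounded centered summands. The laws to be compared may be mutually singular. We compare them by couplings whose error is small in each fixed direction.

\begin{lem}\label{lcomp}
Suppose that $Q(V,\epsilon)\le\alpha\epsilon+\beta$ for all $\epsilon\ge0$. Let $V^*$ be a random vector and $G$ an event such that, for some $h>0$,
\[
\E\big[(V^*-V)(V^*-V)^t\,\1_G\mid V\big]\preceq h^2I_k\quad\text{a.s.}
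\]
Then $\P(V^*\in A)\le\P(V\in A)+2\alpha h+\beta+\P(G^c)$ for all $A\in\mathcal A$.
\end{lem}

\begin{proof}
If $V\notin A$ and $V^*\in A$, then \eqref{sub} gives $|v(V)\cdot(V^*-V)|\ge|\phi(V)|$. By Chebyshev's inequality given $V$, this occurs together with $G$ with probability at most
\[
\E\min\Big(1,\frac{h^2}{\phi(V)^2}\Big)\le\int_0^1Q(V,h/\sqrt u)\,du\le2\alpha h+\beta.\qedhere
\]
\end{proof}

This lemma is one-sided. To use it in both directions, we need to dilate a sum while almost preserving its law. The next lemma, proved in Section 5, does so with a variant of the weights in \eqref{stein}. We write $d_{TV}$ for total variation distance.

\begin{lem}\label{ldil}
Assume \eqref{iso}, $n\ge2$ and $32b^2\log n\le1$, and let $0\le s\le1$. On an extension of the probability space of $r$ there are $r^*\in\{-1,1\}^n$ and an event $G_0$ such that
\[
d_{TV}(r^*,r)\le Cs\sqrt k,\qquad\P(G_0^c)\le Cs\sqrt k+n^{-2},
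\]
and $D=\sum_ir_i^*a_i-e^{2s}\sum_ir_ia_i$ satisfies $\E[DD^t\1_{G_0}\mid r]\preceq CsI_k$.
\end{lem}

\begin{prop}\label{pstab}
Let $n\ge2$, and let $X_1,X_2,\dots$ be i.i.d.\ with $\E X_1=0$, $n\,\cov(X_1)=I_k$ and $|X_1|\le b$. Put $S_l=\sum_{i\le l}X_i$. Then for all $j\ge0$,
\[
\rho(S_n,S_{n+j})\le C\big(k^{1/4}\sqrt{j/n}+b\sqrt{\log n}\big).
\]
\end{prop}

\begin{proof}
Let $\eta=j/n$. We may assume $0<\eta\le k^{-1/2}$ and $128b^2\log n\le1$. Then $k\le nb^2\le n$, so $L\le2\log n$. By Corollary \ref{ccov}, both $S_n$ and $S_{n+j}$ satisfy the first hypothesis of Lemma \ref{lcomp} with $\alpha=Ck^{1/4}$ and $\beta=Cb\sqrt{\log n}$. Taking $V=S_n$, $V^*=S_{n+j}$ and $h^2=\eta$ gives the required upper bound for $\P(S_{n+j}\in A)-\P(S_n\in A)$.

For the other direction take $V=S_{n+j}$. We construct $V^*$ with nearly the law of $S_n$. Let $X_1',\dots,X_n'$ be independent copies with sum $S_n'$, and let $r_1,\dots,r_n$ be independent signs. Put
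\[
u_i=(X_i+X_i')/2,\qquad a_i=r_i(X_i-X_i')/2,\qquad\Sigma=\sum_{i\le n}a_ia_i^t.
\]
By exchangeability, $r$ is independent of $(u_i,a_i)_{i\le n}$. Moreover $S_n=\sum_i(u_i+r_ia_i)$ and $\E\Sigma=I_k/2$. By \eqref{cher}, each of the events
\[
G_1=\{I_k/4\preceq\Sigma\preceq I_k\},\qquad G_2=\Big\{\sum_{i\le n+j}X_iX_i^t\preceq4I_k\Big\}
\]
has probability at least $1-n^{-2}$.

On $G_1$, apply Lemma \ref{ldil} conditionally to the vectors $\Sigma^{-1/2}a_i$, which have length at most $2b$. We take $e^{2s}=1+2\eta$, so that $s\le\eta$, and use fresh randomness for the extension. Off $G_1$, let $r^*=r$. Define $V^*=\sum_i(u_i+r_i^*a_i)$ and $G=G_0\cap G_1\cap G_2$. Then
\begin{equation}\label{tv}
d_{TV}(V^*,S_n)+\P(G^c)\le C(\eta\sqrt k+n^{-2}).
\end{equation}
Since $2\sum_ir_ia_i=S_n-S_n'$, on $G$ we have
\[
V^*-V=\big[(1+\eta)S_n-S_{n+j}\big]-\eta S_n'+\Sigma^{1/2}D.
\]

Let $\mathcal F$ be generated by the unordered sample $\{X_1,\dots,X_{n+j}\}$. Both $V$ and $G_2$ are $\mathcal F$-measurable. Fix a unit vector $v$. Given $\mathcal F$, the vector $S_n$ is the sum of a sample of size $n$ drawn without replacement. So its conditional mean is $S_{n+j}/(1+\eta)$, and on $G_2$,
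\[
\Var(v\cdot S_n\mid\mathcal F)\le\frac{nj}{(n+j)(n+j-1)}\sum_{i\le n+j}(v\cdot X_i)^2\le4\eta.
\]
Next, $\E[(\eta\,v\cdot S_n')^2\mid\mathcal F]=\eta^2$. Finally, $\E[(v\cdot\Sigma^{1/2}D)^2\1_G\mid\mathcal F]\le C\eta$, because Lemma \ref{ldil} gives this bound conditionally on all the $X_i$, $X_i'$ and $r_i$.

Thus Lemma \ref{lcomp} applies with $h^2=C\eta$. With \eqref{tv}, it yields
\[
\P(S_n\in A)-\P(S_{n+j}\in A)\le C\big(k^{1/4}\sqrt\eta+b\sqrt{\log n}+\eta\sqrt k+n^{-2}\big).
\]
This suffices, since $\eta\sqrt k\le k^{1/4}\sqrt\eta$ and $n^{-2}\le b$.
\end{proof}

To apply Proposition \ref{pstab} to an arbitrary distribution, we find a central part that is bounded relative to its own covariance. The following lemma is proved in Section 5.

\begin{lem}\label{lnorm}
Let $X$ have a bounded density with compact support. Let $n\ge3$, $\sigma\ge1$, $16k\sigma^2\log n\le n$ and $\theta=n^{-3}$. After an invertible linear change of coordinates, the following hold.

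(i) $n\E\tau(\widetilde X)\tau(\widetilde X)^t=\sigma^2I_k$.

(ii) There is an ellipsoid $\mathcal E$ with $p:=\P(X\notin\mathcal E)\le8k\sigma^2\log n/n$ such that
\[
\mu=\E(X\mid X\in\mathcal E),\qquad\Gamma=n(1-p)\,\cov(X\mid X\in\mathcal E)+\theta^2I_k
\]
satisfy $|\Gamma^{-1/2}(x-\mu)|\le1/\sigma$ for all $x\in\mathcal E$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{tmain}]
Put
\[
\delta=(k\log^2n/n)^{1/3},\qquad\sigma=\sqrt{\log n}/\delta,
\]
so that $k\sigma^2\log n=\delta n$. We may assume that $\delta$ is less than a small absolute constant. Then $n$ and $\sigma$ are large, $k\le n$ and $1/n\le\delta$.

Suppose first that $X_1$ has a bounded density with compact support. By affine invariance we may use the coordinates of Lemma \ref{lnorm}. Take $\mathcal E,\mu,\Gamma$ and $p\le8\delta\le1/2$ from that lemma.

\emph{Step 1: a small perturbation.} Let the $\xi_i$ be independent and uniform on the centered sphere of radius $\theta\sqrt{k/(n(1-p))}\le2\theta$. Put $X_i^*=X_i-\mu+\xi_i$ and $S_l^*=\sum_{i\le l}X_i^*$. For $l\le2n$,
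\[
\Big|S_l^*-\sum_{i\le l}(X_i-\mu)\Big|\le4n^{-2}\le\frac1{4\sqrt n}.
\]
By Lemma \ref{lnorm}(i) and Proposition \ref{pthin}, applied to the first $\lceil n/2\rceil$ summands,
\[
Q\Big(\sum_{i\le l}X_i,\frac1{4\sqrt n}\Big)\le C\sqrt L/\sigma\le C\delta\qquad\text{for }l\ge n/2.
\]
A segment from a point of $A$ to a point outside $A$ meets $\partial A$, and $\P(N\notin[n/2,2n])\le C/n$. Therefore
\begin{equation}\label{st1}
\rho(W,Y)\le\rho(S_n^*,S_N^*)+C\delta.
\end{equation}

\emph{Step 2: the central part.} Let $U_1,U_2,\dots$ be i.i.d.\ with the law of $X_1^*$ given $X_1\in\mathcal E$. Then $\E U_1=0$, $n(1-p)\,\cov(U_1)=\Gamma$, and
\[
|\Gamma^{-1/2}U_1|\le1/\sigma+\sqrt{2k/n}\le3/\sigma.
\]
For $l\ge n/4$ we have $l\,\cov(U_1)\succeq\Gamma/4$, so $(l\,\cov(U_1))^{-1/2}U_1$ has length at most $6/\sigma$. Proposition \ref{pstab} gives, for $l,l'\in[n/4,2n]$,
\begin{equation}\label{st2}
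\rho\Big(\sum_{i\le l}U_i,\sum_{i\le l'}U_i\Big)\le C\big(k^{1/4}\sqrt{|l-l'|/n}+\delta\big).
\end{equation}

\emph{Step 3: the tail.} Let $V_1,V_2,\dots$ be i.i.d.\ with the law of $X_1^*$ given $X_1\notin\mathcal E$, independent of the $U_i$. Then
\[
S_n^*\overset d=\sum_{i\le n-K}U_i+\sum_{i\le K}V_i,\qquad
S_N^*\overset d=\sum_{i\le N_1}U_i+\sum_{i\le N_2}V_i.
\]
Here $K$ is Binomial$(n,p)$, the variables $N_1,N_2$ are independent Poisson with means $n(1-p)$ and $np$, and all counts are independent of the summands. Since $d_{TV}(K,N_2)\le p$ by \cite{BH}, we can arrange that $\P(K\ne N_2)\le p$, with $N_1$ independent of $(K,N_2)$.

Both $n-K$ and $N_1$ lie in $[n/4,2n]$ except with probability $C/n$. Their difference has mean zero and variance at most $n$. Conditioning on the counts and using \eqref{st2},
\[
\rho(S_n^*,S_N^*)\le C\delta+Ck^{1/4}\,\E\sqrt{|n-K-N_1|/n}\le C\delta+C(k/n)^{1/4}.
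\]
With \eqref{st1}, this proves the theorem under the density assumption.

\emph{Step 4: general distributions.} The distance $\rho$ is lower semicontinuous under weak convergence. Indeed, let $W_t\to W$ and $Y_t\to Y$ in law with $\rho(W_t,Y_t)\le\rho_0$. For compact convex $A_0\subset A$ and $\epsilon>0$, the portmanteau theorem gives $\P(W\in A_0)\le\P(d(Y,A_0)\le\epsilon)+\rho_0$. Let $\epsilon\to0$ and take the supremum over $A_0$. The convex hull of a compact set is compact, so inner regularity gives $\P(W\in A)\le\P(Y\in A)+\rho_0$. The roles of $W$ and $Y$ can be exchanged.

If $X_1$ is bounded, add to each $X_i$ an independent vector uniform on the ball of radius $t\le1$. The resulting centers $\mu_t$ are conditional means, so they stay bounded. Let $t\to0$ along a sequence for which $\mu_t$ converges, and use lower semicontinuity.

In general, choose $R$ with $\P(|X_1|>R)\le n^{-2}$ and replace $X_i$ by $X_i\1(|X_i|\le R)$. For any $\mu$, this changes each of $W$ and $Y$ with probability at most $1/n$.
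\end{proof}

\section{A lower bound}

The range of dimensions in Theorem \ref{tmain} cannot be enlarged by more than a factor of order $\log n$, even if all infinitely divisible laws are allowed.

\begin{thm}\label{tlow}
Let $n$ be sufficiently large and $k\ge100n/\log n$. There are i.i.d.\ random vectors $X_1,\dots,X_n$ in $\R^k$ whose sum $W$ satisfies $\rho(W,Y)\ge1/100$ for every infinitely divisible $Y$.
\end{thm}

We use three standard facts about an infinitely divisible $Y$ with L\'evy measure $\nu$. First, if $Y$ is real and its Gaussian part has variance $s^2$, then by \cite[Chapter III]{Pe}, for $\lambda>0$,
\begin{equation}\label{ess}
\sup_x\P(x\le Y\le x+\lambda)\le C\Big(\frac{s^2}{\lambda^2}+\int\min\Big(1,\frac{x^2}{\lambda^2}\Big)\nu(dx)\Big)^{-1/2}.
\end{equation}
Second, let $\nu'\le\nu$ be finite, and let $N'$ count the jumps in the compound Poisson component of $Y$ with L\'evy measure $\nu'$. The Mecke formula states that, for $g\ge0$,
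\begin{equation}\label{mecke}
\E N'g(Y)=\int\E g(Y+x)\,\nu'(dx).
\end{equation}
Third, if $Y$ is shifted compound Poisson and $g$ is bounded, then
\begin{equation}\label{poin}
\Var\,g(Y)\le\int\E\big(g(Y+x)-g(Y)\big)^2\nu(dx).
\end{equation}
For \eqref{mecke} and \eqref{poin}, see \cite[Chapters 4 and 18]{LP}.

\begin{proof}[Proof of Theorem \ref{tlow}]
Projections preserve infinite divisibility and do not increase $\rho$. So we may assume $k=\lceil100n/\log n\rceil$. Let the $X_i$ be uniform on $\{e_1,\dots,e_k\}$, so that $W$ is multinomial. The coordinates of $W$ have a fixed sum, which will force $Y$ to have negative jumps. Many coordinates of $W$ are zero and none is negative, which will rule such jumps out.

Put $m=n/k\sim(\log k)/100$, $\mathbf m=(m,\dots,m)$ and $M=\log^2k$. The variable $|W-\mathbf m|^2$ has mean $n-m$ and variance at most $2m^2k$. Hence, with probability $1-o(1)$,
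\[
\big||W-\mathbf m|^2-n\big|\le M\sqrt k\qquad\text{and}\qquad\max_jW_j\le M.
\]
Also $\Var(x\cdot W)\le m|x|^2$ for all $x$. The events $\{W_j=0\}$ are negatively correlated and have probability $k^{-1/100+o(1)}$. Suppose that $\rho(W,Y)<1/100$.

\emph{Step 1: deleting bad jumps.} The set
\[
B=\Big\{y\in[0,M]^k:\ \sum_jy_j=n,\ |y-\mathbf m|^2\le n+M\sqrt k\Big\}
\]
is convex, so $\P(Y\notin B)\le1/50$. Call $x$ bad if $\sum_jx_j\ne0$, or $\max_j|x_j|>M$, or $|x|^2>4M\sqrt k$.

For bad $x$ we have $\P(Y+x\notin B)\ge1/2$. In the first two cases this holds because $B$ and $B-x$ are disjoint. In the third case, comparison with $W$ on a ball and a slab shows that, with probability at least $1/2$,
\[
|Y-\mathbf m|^2\ge n-M\sqrt k\qquad\text{and}\qquad|x\cdot(Y-\mathbf m)|\le M|x|.
\]
On this event $|Y+x-\mathbf m|^2>n+M\sqrt k$.

Let $\nu'\le\nu$ be carried by the bad set and have mass $\lambda\le1$. By \eqref{mecke} and the Cauchy--Schwarz inequality,
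\[
\lambda/2\le\E N'\1(Y\notin B)\le\sqrt{2\lambda/50}.
\]
So $\lambda\le0.16$, and the bad set has $\nu$-measure at most $0.16$. Delete the bad jumps, and keep the notation $Y,\nu$ for the result. Now $\rho(W,Y)\le0.17$.

\emph{Step 2: most coordinates have an atom at zero.} Let $J=\{j:\P(Y_j=0)\ge k^{-1/50}\}$. Suppose that $J^c$ contains a set $J_0$ of $\lceil k^{1/60}\rceil$ indices. Then $\P(\min_{j\in J_0}Y_j=0)=o(1)$, while $\P(\min_{j\in J_0}W_j=0)=1-o(1)$ by Chebyshev's inequality. This is impossible, since $\{y:\min_{j\in J_0}y_j=0\}$ is the difference of two nested convex sets. Hence $|J^c|\le k^{1/60}$.

Letting $\lambda\to0$ in \eqref{ess} shows that, for $j\in J$, the variable $Y_j$ has no Gaussian part and
\begin{equation}\label{mass}
\nu\{x:x_j\ne0\}\le Ck^{1/25}.
\end{equation}
In particular $(Y_j)_{j\in J}$ is shifted compound Poisson.

\emph{Step 3: there are few negative jumps.} Write $t_-=\max(-t,0)$ and $g(t)=\min(t_-,M)$, and let $T=\sum_{j\in J}g(Y_j)$. Every jump satisfies $\sum_j|x_j|\le\sqrt k|x|\le2M^{1/2}k^{3/4}$. By \eqref{poin} and \eqref{mass},
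\[
\Var\,T\le2M^{1/2}k^{3/4}\sum_{j\in J}\int|x_j|\,\nu(dx)\le k^{1.79+o(1)}.
\]
Since $\P(T=0)\ge1/2$, we get $\E T\le\sqrt{2\Var\,T}\le k^{0.9}$.

For $j\in J$, let $N_j$ count the jumps with $x_j\ne0$. It is Poisson with mean at most $Ck^{1/25}$. By \eqref{mecke}, and splitting according to whether $N_j\le k^{1/20}$,
\[
\P(Y_j=0)\int(x_j)_-\,\nu(dx)\le\E N_jg(Y_j)\le k^{1/20}\,\E g(Y_j)+1/k.
\]
Put $s(x)=\sum_{j\in J}(x_j)_-$. Summing over $j\in J$ gives $\int s\,d\nu\le2k^{0.97}$.

\emph{Step 4: the contradiction.} Let $u(x)=\sum_{j\notin J}x_j$ and $\Lambda=Mk^{1/60}$. Every jump has $|u(x)|\le\Lambda$, and $\P(0\le u(Y)\le\Lambda)\ge1/2$. So \eqref{ess} gives $\int u^2d\nu\le C\Lambda^2$.

Every jump has coordinate sum zero, so $t(x):=\sum_{j\in J}|x_j|\le2s(x)+|u(x)|$. Therefore
\[
\sum_{j\in J}x_j^2\le\min\big(Mt(x),t(x)^2\big)\le4Ms(x)+4u(x)^2.
\]
Integrating gives $\sum_{j\in J}\Var\,Y_j\le k^{0.97+o(1)}$. Thus some $Y_j$ has variance $o(1)$, and it lies in an interval of length $1/2$ with probability $1-o(1)$. But $W_j$ is Binomial$(n,1/k)$ with mean $m\to\infty$, so it gives every such interval probability $o(1)$. This contradicts $\rho(W,Y)\le0.17$.
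\end{proof}

\section{Proofs of lemmas}

\textbf{Proof of Lemma \ref{lchain}.}
Let $T$ be the Euclidean unit ball. An increasing sequence $(\mathcal P_j)_{j\ge0}$ of partitions of $T$ is admissible if $|\mathcal P_j|\le N_j$, where $N_0=1$ and $N_j=2^{2^j}$ for $j\ge1$. Write $P_j(v)$ for the cell containing $v$. For a pseudometric $d$, let
\[
\gamma_2(d)=\inf\sup_{v\in T}\sum_j2^{j/2}\,{\rm diam}_dP_j(v),
\]
the infimum being over admissible sequences. For a norm $\mathcal N$ on $\R^k$, let $e_j(\mathcal N)$ be the infimum of those $t$ for which $T$ can be covered by $N_j$ sets of $\mathcal N$-diameter at most $t$. Let $\zeta,\zeta_1,\zeta_2,\dots$ be independent standard normal variables. We use three known results.

(a) \emph{Generic chaining and the majorizing measure theorem} \cite[Chapter 2]{Ta}. If $x:T\to\R^n$ is continuous and $d(u,v)=|x(u)-x(v)|$, then
\[
c\,\E\sup_{v\in T}\sum_ir_ix_i(v)\le\gamma_2(d)\le C\,\E\sup_{v\in T}\sum_i\zeta_ix_i(v).
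\]

(b) \emph{Chaining in a $2$-convex ball} \cite[Theorem 4.1.4, with $p=2$ and $\alpha=4$]{Ta}. For every norm $\mathcal N$ there is an admissible sequence with
\[
\sup_{v\in T}\sum_j2^{j/2}\big({\rm diam}_{\mathcal N}P_j(v)\big)^2\le C\sup_j2^{j/2}e_j(\mathcal N)^2.
\]

(c) \emph{The dual Sudakov inequality} \cite[Section 3.3]{LT}. For every norm $\mathcal N$, $e_j(\mathcal N)\le C2^{-j/2}\,\E\mathcal N(Z)$.

The functional in (b) was used for Rudelson's inequality by van Handel \cite{vH}.

For real $y,y'$ we have
\[
|\psi(y)-\psi(y')|\le|y^2-y'^2|+(y-y')^2.
\]
The first term suffices if $yy'\ge0$, and the second suffices otherwise. Let $d_\psi$ and $d_2$ be the pseudometrics in (a) for $x_i(v)=\psi(a_i\cdot v)$ and $x_i(v)=(a_i\cdot v)^2$. With $\mathcal N_4(w)=(\sum_i(a_i\cdot w)^4)^{1/4}$, it follows that
\begin{equation}\label{metric}
d_\psi(u,v)\le d_2(u,v)+\mathcal N_4(u-v)^2.
\end{equation}
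By (a) and the bound for matrix Gaussian series \cite[Chapter 4]{Tr},
\begin{equation}\label{g2}
\gamma_2(d_2)\le C\,\E\Big\|\sum_i\zeta_ia_ia_i^t\Big\|\le C\sqrt L\,\Big\|\sum_i|a_i|^2a_ia_i^t\Big\|^{1/2}\le Cb\sqrt L.
\end{equation}

For the second term of \eqref{metric}, consider the norm
\[
\mathcal N(w)=\sup_{|u|\le1}\Big(\sum_i(a_i\cdot w)^2(a_i\cdot u)^2\Big)^{1/2}=\Big\|\sum_i(a_i\cdot w)^2a_ia_i^t\Big\|^{1/2}.
\]
It satisfies $\mathcal N_4(w)^2\le\mathcal N(w)|w|$. Separating the indices with $|a_i\cdot Z|>2b\sqrt L$ and using \eqref{iso},
\[
\E\mathcal N(Z)^2\le4b^2L+kb^2\,\E\zeta^2\1(|\zeta|>2\sqrt L)\le Cb^2L.
\]
Subsets of $T$ have Euclidean diameter at most $2$. So (c) gives
\[
e_j(\mathcal N_4)^2\le2e_j(\mathcal N)\le C2^{-j/2}b\sqrt L.
\]
Hence the sum in (b), for the norm $\mathcal N_4$, is at most $Cb\sqrt L$.

Take the common refinement of this admissible sequence and one provided by \eqref{g2}. After the index is shifted by one, it is admissible. By \eqref{metric}, $\gamma_2(d_\psi)\le Cb\sqrt L$, and (a) proves the lemma. \qed

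\medskip
\textbf{Proof of Lemma \ref{ldil}.}
Let $W(r)=\sum_ir_ia_i$ and $\Omega=\{r:\max_i|a_i\cdot W(r)|\le1/2\}$. By \eqref{hoef},
\[
\P(r\notin\Omega)\le2ne^{-1/(8b^2)}\le n^{-2}.
\]
Run a continuous time Markov chain $r(t)$, started at $r$, in which coordinate $i$ is reversed at rate
\[
q_i(r)=\big(1-2r_i\,a_i\cdot W(r)\big)\1(r\in\Omega)\in[0,2].
\]
The chain stops at the first time $t_0$ at which it is outside $\Omega$. Put $r^*=r(s)$ and $G_0=\{t_0>s\}=\{r^*\in\Omega\}$.

Let $\mathcal L$ be the generator and $\pi$ the uniform law. Since $\pi e^{s\mathcal L}-\pi=\int_0^s\pi\mathcal Le^{t\mathcal L}dt$ and Markov kernels contract $\ell^1$,
\[
d_{TV}(r^*,r)\le s\|\pi\mathcal L\|_{\ell^1}=s\,\E\Big|\sum_i\big(q_i(r^i)-q_i(r)\big)\Big|.
\]
Without the indicator in $q_i$, the sum would be $4(|W|^2-k)$, as in \eqref{stein}. Its mean absolute value is at most $4\sqrt{2k}$. Since $|W|\le\sqrt n$, the indicator changes the expectation by at most $2n(1+2b\sqrt n)\P(r\notin\Omega)\le C$. This proves the first bound. The second follows from $\P(r^*\notin\Omega)\le\P(r\notin\Omega)+d_{TV}(r^*,r)$.

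On $\Omega$, the drift of $W$ is
\[
\sum_iq_i(r)(-2r_ia_i)=-2W+4\sum_ia_ia_i^tW=2W.
\]
Therefore $M_t=e^{-2\min(t,t_0)}W(r(t))$ is a martingale. For a unit vector $v$, the predictable quadratic variation of $v\cdot M_t$ grows at rate at most $8\sum_i(v\cdot a_i)^2=8$. On $G_0$ we have $D=e^{2s}(M_s-M_0)$. Hence $\E[(v\cdot D)^2\1_{G_0}\mid r]\le8e^4s$. \qed

\medskip
\textbf{Proof of Lemma \ref{lnorm}.}
(i) Let $H(t)=t^2/2$ for $0\le t\le1$ and $H(t)=1/2+\log t$ for $t\ge1$. On invertible matrices consider the continuous function
\[
F(T)=n\,\E H(|T\widetilde X|)-\sigma^2\log|\det T|.
\]
The densities of $u\cdot\widetilde X$, $|u|=1$, are uniformly bounded. So $\E\log|u\cdot\widetilde X|\ge-\kappa$ for some finite $\kappa\ge0$ depending on the law of $X$. We have $H\ge\log_+$, and $|T\widetilde X|\ge\|T\|\,|u\cdot\widetilde X|$ for a top right singular vector $u$ of $T$. Also $\log|\det T|\le k\log_+\|T\|-\log_+\|T^{-1}\|$. Hence
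\[
F(T)\ge(n-k\sigma^2)\log_+\|T\|+\sigma^2\log_+\|T^{-1}\|-n\kappa.
\]
Thus $F$ attains its minimum at some $T$. Note that $H'(t)/t=1/\max(1,t^2)$. Differentiating $F((I_k+tB)T)$ at $t=0$, for every matrix $B$, gives
\[
n\,\E\tau(T\widetilde X)\tau(T\widetilde X)^t=\sigma^2I_k.
\]
Replace $X$ by $TX$.

(ii) Taking traces in (i) gives $n\E\min(1,|X-X'|^2)=k\sigma^2$. So there is $x_0$ with $n\E\min(1,|X-x_0|^2)\le k\sigma^2$. For $\mu\in\R^k$ and positive definite $\Gamma$, let
\[
J(\mu,\Gamma)=n\,\E\min\big\{\sigma^{-2},|\Gamma^{-1/2}(X-\mu)|^2\big\}+\theta^2\,{\rm tr}\,\Gamma^{-1}+\log\det\Gamma.
\]
The sum of the last two terms has compact sublevel sets and is at least $k(1+\log\theta^2)$. For $\Gamma$ in a compact set and $|\mu|$ large, the first term equals its maximum $n\sigma^{-2}$. Hence $J$ has a minimizer $(\mu,\Gamma)$. Define
\[
\mathcal E=\{x:|\Gamma^{-1/2}(x-\mu)|\le1/\sigma\},\qquad p=\P(X\notin\mathcal E).
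\]
Then
\[
np\sigma^{-2}+k(1+\log\theta^2)\le J(\mu,\Gamma)\le J(x_0,\sigma^2I_k)\le2k+k\log\sigma^2.
\]
Since $\sigma^2\le n$ and $\theta=n^{-3}$, this gives $np\le8k\sigma^2\log n$. In particular $p\le1/2$.

It remains to identify $\mu$ and $\Gamma$. Keep $\mathcal E$ fixed and consider
\[
(\mu',\Gamma')\mapsto n\,\E|\Gamma'^{-1/2}(X-\mu')|^2\1(X\in\mathcal E)+np\sigma^{-2}+\theta^2\,{\rm tr}\,\Gamma'^{-1}+\log\det\Gamma'.
\]
This function dominates $J$ and agrees with it at $(\mu,\Gamma)$, so it is also minimized there. Minimizing first in $\mu'$ and then in $\Gamma'$ gives
\[
\mu=\E(X\mid X\in\mathcal E),\qquad\Gamma=n\,\E(X-\mu)(X-\mu)^t\1(X\in\mathcal E)+\theta^2I_k,
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{AZ} Arak, T. V. and Zaitsev, A. Yu. (1988). Uniform limit theorems for sums of independent random variables. \emph{Proc. Steklov Inst. Math.} \textbf{174}.

\bibitem{Ba} Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} \textbf{10} 411--420.

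\bibitem{BH} Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} 473--480.

\bibitem{Be} Bentkus, V. (2005). A Lyapunov-type bound in $\R^d$. \emph{Theory Probab. Appl.} \textbf{49} 311--323.

\bibitem{CYZ} Cai, Z.-J., Yang, J.-C. and Zhang, Z.-S. (2026). Improved Berry--Esseen bounds for multivariate nonlinear statistics in convex distance. arXiv:2610.10022.

\bibitem{CF} Chen, L. H. Y. and Fang, X. (2011). Multivariate normal approximation by Stein's method: the concentration inequality approach. arXiv:1111.4073.

\bibitem{DV} Dunagan, J. and Vempala, S. (2004). Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. System Sci.} \textbf{68} 335--373.

\bibitem{FK} Fang, X. and Koike, Y. (2024). Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} \textbf{34}.

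\bibitem{GZ} G\"otze, F. and Zaitsev, A. Yu. (2023). Convergence to infinite-dimensional compound Poisson distributions on convex polyhedra. \emph{J. Math. Sci.} \textbf{273} 732--737.

\bibitem{Ka} Kane, D. M. (2014). The average sensitivity of an intersection of half spaces. \emph{Res. Math. Sci.} \textbf{1}, Article 13.

\bibitem{Ko} Kolmogorov, A. N. (1956). Two uniform limit theorems for sums of independent random variables. \emph{Theory Probab. Appl.} \textbf{1} 384--394.

\bibitem{LP} Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.

\bibitem{LC} Le Cam, L. (1965). On the distribution of sums of independent random variables. In \emph{Bernoulli, Bayes, Laplace} 179--202. Springer.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{Li} Ling, Z. (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.

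\bibitem{Ma} Maronna, R. A. (1976). Robust M-estimators of multivariate location and scatter. \emph{Ann. Statist.} \textbf{4} 51--67.

\bibitem{Na} Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} \textbf{1807} 169--187.

\bibitem{OST} O'Donnell, R., Servedio, R. A. and Tan, L.-Y. (2022). Fooling polytopes. \emph{J. ACM} \textbf{69}.

\bibitem{Pe} Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.

\bibitem{Pr} Presman, E. L. (1973). On a multidimensional version of the Kolmogorov uniform limit theorem. \emph{Theory Probab. Appl.} \textbf{18}.

\bibitem{Ra} Rai\v c, M. (2019). A multivariate Berry--Esseen theorem with explicit constants. \emph{Bernoulli} \textbf{25} 2824--2853.

\bibitem{Ru} Rudelson, M. (1999). Random vectors in the isotropic position. \emph{J. Funct. Anal.} \textbf{164} 60--72.

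\bibitem{SZ} Shao, Q.-M. and Zhang, Z.-S. (2022). Berry--Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms. \emph{Bernoulli} \textbf{28} 1548--1576.

\bibitem{Ta} Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer.

\bibitem{Tr} Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} \textbf{8} 1--230.

\bibitem{vH} van Handel, R. (2018). Chaining, interpolation and convexity II: the contraction principle. \emph{Ann. Probab.} \textbf{46} 1764--1805.

\end{thebibliography}

\end{document}
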